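\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Wm}{W_{\min}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Minimum heat of a parametric quantum pump without magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least heat that an adiabatic quantum pump must produce to
transfer $Q$ electrons per cycle in zero magnetic field. For single-channel
leads we obtain the exact minimum over all scatterers, amplitudes and
waveforms. With $k=\lceil Q\rceil$, it equals $kQ\hbar\omega$ for
$Q\ge k-1/k$ and is given by elliptic integrals otherwise. It exceeds the
Joule bound at every noninteger $Q$, by an amount that grows linearly with $Q$
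at fixed fractional part. For any number of channels we find exactly when time
reversal symmetry costs extra heat, and we show that the minimum then rises
above each integer as the cube root of the additional charge, with an explicit
coefficient. A triple barrier attains the single-channel minimum at every
noninteger $Q$. A double barrier, however it is driven, exceeds it by a factor
of at least $\sqrt{3/2}$ for $0<Q\le1$.
\end{abstract}

\maketitle

A scatterer whose parameters are cycled slowly can move electrons between
unbiased reservoirs~\cite{btp,brouwer,switkes}. Each cycle also heats the
reservoirs, and it is natural to ask how little heat suffices. Avron
\emph{et al.}~\cite{avron} showed that the heat current in a channel is at
least the Joule power $hI^2/2e^2$. They called a pump optimal when equality
holds, and proved that such a pump carries an integer charge. Moskalets and
B\"uttiker expressed the heat through the scattering matrix, first for weak
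pumping and then in general~\cite{mb}. Alekseev~\cite{alekseev} observed that
without a magnetic field an optimal pump can have no transmission. Wang and
Wang~\cite{wang} calculated the heat at finite amplitude and found numerically
that a double barrier approaches the optimal condition under strong pumping.
More recently, Potanina \emph{et al.}~\cite{potanina} extended bounds of the
Joule type to biased conductors at finite temperature, and found the best
timing along a prescribed path in parameter space. Choosing the path itself is
an isoperimetric problem, as noted for thermal machines in
Ref.~\onlinecite{terren}. To our knowledge it has not been solved for a
scattering pump, so the least heat in zero field has been unknown for a
general pumped charge.

In this paper we solve that problem for single-channel leads. The result,
Eq.~(\ref{main}), is a lower bound on the heat of every pump in zero field, and
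it is attained at every charge. It replaces the Joule parabola by straight
segments joined to elliptic arcs. For arbitrary channel numbers we find the
charges at which time reversal symmetry raises the minimum, and the exact cube
root law that governs it near the integers, Eq.~(\ref{cusp}). We then apply the
theory to barrier structures. Three barriers driven according to
Eq.~(\ref{triple}) reach the minimum at finite amplitude, whereas the double
barrier of Ref.~\onlinecite{wang} obeys the stronger bound (\ref{double}). We
work at zero temperature and to leading order in the frequency, which is the
regime of the calculations for the double barrier in Ref.~\onlinecite{wang}.
The amplitude is unrestricted.

We begin with the charge and heat of one cycle. Two leads $\alpha=L,R$ carry
$N_\alpha$ channels of noninteracting spinless electrons. Let $\tau$ be the
time multiplied by the frequency $\omega$. A prime denotes $d/d\tau$,
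$\av{\cdots}$ is the average over a period $2\pi$, and $|A|^2=\Tr AA^\dagger$.
The frozen scattering matrix $S(\tau)$ at the Fermi energy has reflection
blocks $r_L,r_R$ and upper right transmission block $t$. The number of
electrons drawn from lead $\alpha$ per cycle, and the total heat per cycle in
units of $\hbar\omega$, are~\cite{brouwer,avron,potanina,foot1}
\begin{equation}
Q_\alpha=\im\av{\Tr P_\alpha S'S^\dagger},\qquad W=\tfrac12\av{|S'|^2},
\label{def}
\end{equation}
where $P_\alpha$ projects on lead $\alpha$. The heat current is
$\hbar\omega^2W/2\pi$. By a cycle we mean a periodic unitary $S(\tau)$ with
square integrable derivative that accumulates no charge, $Q_L=-Q_R\equiv Q$.
Reversing $\tau$ changes the sign of $Q$, so we take $Q>0$. For
$N_L=N_R=1$ the Joule bound reads $W\ge Q^2$.

In zero magnetic field $S=S^T$. We write $\Wm(Q)$ for the infimum of $W$ over
symmetric cycles of charge $Q$. Such cycles exist for every $Q$ [see
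Eq.~(\ref{circle})], and the infimum is attained. Indeed, a minimizing sequence
has a subsequence that converges uniformly, with weakly convergent
derivatives. In the limit $Q$ is preserved and $W$ cannot increase.

For comparison, we first drop the symmetry. Expand $S=\sum_jS_je^{ij\tau}$ and
put $p_{\alpha j}=|P_\alpha S_j|^2$. Then $\sum_jp_{\alpha j}=N_\alpha$,
$Q_\alpha=\sum_jjp_{\alpha j}$ and $2W=\sum_{\alpha j}j^2p_{\alpha j}$. With
$n_\alpha=\lfloor Q/N_\alpha\rfloor$ this gives $W=W_0(Q)+\eta$, where
\begin{align}
W_0(Q)&=\frac12\sum_\alpha\big[(2n_\alpha+1)Q-n_\alpha(n_\alpha+1)N_\alpha\big],
\label{W0}\\
\eta&=\frac12\sum_j\big[(j-n_L)(j-n_L-1)\,p_{Lj}+(j+n_R)(j+n_R+1)\,p_{Rj}\big]\ge0 .
\label{eta}
\end{align}
The bound $W\ge W_0$ is an elementary instance of the convexity theorem for
loop groups~\cite{ap}, and we use it only as a benchmark. To see that it is
attained, write $Q=q+\delta$ with $q$ an integer and $0\le\delta<1$. For
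$\delta=0$, take $S$ diagonal with entries $e^{ij\tau}$, where
$j\in\{n_L,n_L+1\}$ on the left and $-j\in\{n_R,n_R+1\}$ on the right, the
exponents summing to $\pm q$. This cycle contains a pair of entries
$e^{in_L\tau}$, $e^{-in_R\tau}$. For $\delta>0$, replace that pair by the block
\begin{equation}
\begin{pmatrix}
\sqrt\delta\,e^{i(n_L+1)\tau}&i\sqrt{1-\delta}\,e^{in_L\tau}\\
i\sqrt{1-\delta}\,e^{-in_R\tau}&\sqrt\delta\,e^{-i(n_R+1)\tau}
\end{pmatrix}.
\end{equation}
In both cases $\eta=0$. The cycle is symmetric if $\delta=0$, or if
$\nu\equiv n_L+n_R$ vanishes. Conversely, let $S=S^T$, $\eta=0$ and $\nu\ge1$.
Every harmonic of $t$ must then lie in both $\{n_L,n_L+1\}$ and
$\{-n_R,-n_R-1\}$. Hence $t=0$, and $Q$ is the winding number of $\det r_L$.
We conclude that
\begin{equation}
\Wm(Q)=W_0(Q)\quad\Longleftrightarrow\quad
Q\ \text{is an integer, or}\ Q<\min(N_L,N_R).
\label{threshold}
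\end{equation}
At all other charges, time reversal symmetry costs extra heat.

We now calculate $\Wm$ for $N_L=N_R=1$. A symmetric unitary matrix can be
written as
\begin{equation}
S=e^{i\gamma}\begin{pmatrix}w&iz\\ iz&\bar w\end{pmatrix},\qquad w=x+iy,
\label{param}
\end{equation}
where ${\bf n}=(x,y,z)$ is a real unit vector, $z^2$ is the transmission
coefficient and $R=|w|^2$ is the reflection coefficient. Since
$Q_L+Q_R=2\av{\gamma'}=0$, both $\gamma$ and ${\bf n}$ are periodic, and
\begin{equation}
Q=\av{xy'-yx'},\qquad W=\av{\gamma'^2+|{\bf n}'|^2}.
\label{sphere}
\end{equation}
A minimizer has constant $\gamma$. It also has constant speed
$|{\bf n}'|=v=\sqrt{\Wm}$, because $Q$ does not depend on the timing. We
therefore seek the shortest closed curve on the sphere whose projection on the
equatorial plane has signed area $\pi Q$. Throughout, $k=\lceil Q\rceil$.

The simplest candidates are circles of latitude traversed $j\ge k$ times, a
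cycle whose counting statistics were studied in Ref.~\onlinecite{ak}:
\begin{equation}
w=\sqrt{Q/j}\;e^{ij\tau},\qquad z=\sqrt{1-Q/j},\qquad W=jQ .
\label{circle}
\end{equation}
The best of them has $j=k$. For integer $Q$ it is the minimizer, and the only
one up to constant phases, since
$W-2kQ+k^2=\av{\gamma'^2+|w'-ikw|^2+z'^2+k^2z^2}$. In the following, $Q$ is
not an integer.

The first variation of $Q$ is
$2\av{z\,{\bf n}\cdot(\delta{\bf n}\times{\bf n}')}$. As $v>0$, it vanishes
identically only if $z\equiv0$, which would make $Q$ an integer. The Lagrange
multiplier rule thus applies, and a minimizer is a critical point of $W-2bQ$
for some real $b$. It is then a smooth solution of
\begin{equation}
w''-2ibw'=\lambda w,\qquad z''=\lambda z,\qquad \lambda=-v^2+2b\,\im\bar ww'.
\label{EL}
\end{equation}
These are the equations of a charge on a sphere in a uniform ambient magnetic
field. Their integration by elliptic functions is known~\cite{ashby,dgj}, as is
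a criterion for closed orbits~\cite{lopez}. There are infinitely many closed
orbits, and our task is to identify the shortest one at given $Q$. The
quantity $J=\im\bar ww'-bR$ is conserved, so $\lambda$ is a function of $z$
alone. From $R|w'|^2=(zz')^2+(J+bR)^2$ we obtain
\begin{equation}
z'^2=v^2R-(J+bR)^2,\qquad R=1-z^2 .
\label{quad}
\end{equation}

Two rearrangements remove most of the orbits. First, replacing $z$ by $|z|$
changes neither $Q$ nor $W$. The new curve is again a minimizer, so $|z|$ is
smooth and obeys $|z|''=\lambda|z|$. At a zero of $|z|$ its derivative would
vanish too, and then $z\equiv0$. We may therefore assume $z>0$, which also
excludes $b=0$.

Second, a nonconstant $z$ oscillates between two values $z_-<z_+$, and it does
so only once per cycle. Suppose it did so at least twice. Cut the curve at an
intermediate latitude into upper and lower arcs, and reorder them so that two
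upper arcs are adjacent. Rotate each arc about the polar axis until it starts
where the preceding one ends. The total change of azimuth is the same as
before, so the new curve is closed, with the same $Q$ and $W$. But $z'$ jumps
where the two upper arcs meet, contradicting the smoothness of minimizers. A
minimizer is thus either a circle (\ref{circle}) or an orbit with a single
oscillation of $z$.

We next list the orbits with a single oscillation. Reversing $\tau$ changes the
signs of $b$, $J$ and $Q$. We take $b>0$ and will find $Q>0$, so nothing is
lost. The right side of Eq.~(\ref{quad}) is quadratic in $R$, with roots
$1-z_\pm^2$. Set $d=(1-z_-^2)^{1/2}$ and $c=J/bd$. The product and sum of the
roots give $1-z_+^2=c^2$ and $v=b(c+d)$. Hence there are unique $0<\psi<\pi$
and $0<m<1$ such that
\begin{equation}
c=\cos\psi,\qquad z_+=s\equiv\sin\psi,\qquad d=\sqrt{1-m_1s^2},\qquad
m_1\equiv1-m .
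\end{equation}
Equation (\ref{quad}) becomes $z'^2=b^2(z_+^2-z^2)(z^2-z_-^2)$, whose solution
is $z=s\dn(bs\tau|m)$ up to a shift of $\tau$. Let $K$ and $E$ be the complete
elliptic integrals of parameter $m$. A single oscillation requires
$b=K/\pi s$. Using $\av{z^2}=s^2E/K$ and $Q=\av{J+bR}$, we find
\begin{gather}
z=s\dn\Big(\frac{K\tau}{\pi}\Big|m\Big),\qquad
(\arg w)'=\frac{K}{\pi s}\Big(1+\frac{cd}{1-z^2}\Big),
\label{orbit}\\
v=\frac{K(c+d)}{\pi s},\qquad \pi Q=\frac{K(1+cd)}{s}-sE .
\label{vQ}
\end{gather}
It remains to impose the periodicity of $w$. Define
\begin{equation}
\Lambda(\psi,m)=\int_0^\psi\frac{E-m_1K\sin^2\chi}{\sqrt{1-m_1\sin^2\chi}}\,d\chi,
\qquad
F=\frac{K(1+cd)}{s}+\Lambda,\qquad G=sE+\Lambda .
\label{FG}
\end{equation}
Here $\Lambda$ is $\pi/2$ times Heuman's lambda function. Its integrand is
positive and uniformly bounded, and Legendre's relation gives
$\Lambda(\pi/2,m)=\pi/2$. For $\psi<\pi/2$, the standard reduction of the
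complete integral of the third kind reads~\cite{byrd}
\begin{equation}
\frac{cd}{s}\int_0^K\frac{du}{c^2+ms^2\sn^2(u|m)}=\frac{Kcd}{s}+\Lambda .
\end{equation}
For $\psi>\pi/2$ one subtracts $\pi$ on the right, since
$\Lambda(\pi-\psi,m)=\pi-\Lambda(\psi,m)$. The phase of $w$ thus advances by
$2F$ per cycle if $c>0$, and by $2F-2\pi$ if $c<0$. If $c=0$, then $w$ has one
simple zero per cycle, where its phase jumps by $\pi$, and the advance is
$2K+\pi=2F$. In every case, periodicity and Eq.~(\ref{vQ}) give
\begin{equation}
F(\psi,m)=\pi l,\qquad G(\psi,m)=\pi(l-Q),
\label{closure}
\end{equation}
with $l$ an integer.

The key step is to show that Eq.~(\ref{closure}) has at most one solution
$(l,\psi,m)$ for given $Q$. Put $B=(E-m_1K)/m$ and $D=(K-E)/m$. These are the
integrals of $\cos^2\chi$ and $\sin^2\chi$ over $(0,\pi/2)$ with the increasing
weight $(1-m\sin^2\chi)^{-1/2}$. Hence $B+D=K$ and $0<B<K/2$. We have
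$dK/dm=B/2m_1$, $dE/dm=-D/2$ and $\partial_m\Lambda=-Dsc/2d$~\cite{foot2}.
Differentiating Eq.~(\ref{FG}) gives
\begin{equation}
\begin{aligned}
F_\psi&=\frac{mB}{d}-\frac{K(c+d)}{s^2},&
F_m&=\frac{B(c+d)}{2m_1sd},\\
G_\psi&=\frac{E(1+cd)-m_1Ks^2}{d},\qquad&
G_m&=-\frac{Ds(c+d)}{2d}.
\end{aligned}
\label{partials}
\end{equation}
Since $d^2-c^2=ms^2$ and $0<d-c<2d$, we have $F_\psi=m[B/d-K/(d-c)]<0$.
Moreover, $F\to\infty$ as $\psi\to0$, and $F\to\pi$ as $\psi\to\pi$. So
$F=\pi l$ has no solution for $l\le1$, and it defines a single smooth curve
$\psi_l(m)$, $0<m<1$, for each $l\ge2$.

The Jacobian of $F$ and $G$ factorizes. Using $K-mD=E$ and $m_1s^2=1-d^2$,
\begin{align}
F_mG_\psi-F_\psi G_m
&=\frac{c+d}{2m_1sd^2}\Big[BE(1+cd)-m_1s^2B(K-mD)-m_1DKd(c+d)\Big]\nonumber\\
&=\frac{(c+d)^2}{2m_1sd}\,(BE-m_1DK)
=\frac{(c+d)^2}{2mm_1sd}\,(E^2-m_1K^2).
\label{jac}
\end{align}
The last factor vanishes at $m=0$ and has derivative $mD^2$, so it is
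positive. Along $\psi_l(m)$, the derivative $dG/dm$ equals Eq.~(\ref{jac})
divided by $-F_\psi$. Thus $G$ increases strictly.

Its limiting values follow from Eq.~(\ref{FG}). As $m\to0$,
$\Lambda\to(\pi/2)\int_0^\psi|\cos\chi|\,d\chi$, so $F$ tends to $\pi/s$ for
$\psi\le\pi/2$ and to $\pi$ for $\psi\ge\pi/2$. Because $F$ is monotonic in
$\psi$, we get $\psi_l\to\arcsin(1/l)$ and $G\to\pi/l$. As $m\to1$, we have
$K\to\infty$, $E\to1$, and $\Lambda\to\psi$ uniformly. The inequalities
$\pi l/K\ge(1+cd)/s\ge\min\{1,\cot(\psi/2)\}$ then force $\psi_l\to\pi$, so
$G\to\pi$. Consequently, the $l$th family takes each charge in
$l-1<Q<l-1/l$ exactly once, and takes no other charge. In particular, $l=k$.

For $Q\ge k-1/k$ there is no orbit with a single oscillation, so the minimizer
is the circle with $j=k$. For $Q<k-1/k$ that circle can be shortened. To see
this, put $\theta=\arg w$ and $R_0=Q/k$, and consider
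$R=R_0+\zeta\cos(\theta/k)$ for $0\le\theta\le2\pi k$. The charge
$\int R\,d\theta/2\pi$ does not depend on $\zeta$. The length is
\begin{equation}
\int_0^{2\pi k}\!\sqrt{R+\frac{(dR/d\theta)^2}{4R(1-R)}}\;d\theta
=2\pi k\sqrt{R_0}+\frac{\pi k\zeta^2}{8R_0^{3/2}}
\Big[\frac{1}{k^2(1-R_0)}-1\Big]+O(\zeta^3),
\end{equation}
and the bracket is negative precisely when $Q<k-1/k$. The minimizer, which we
know to exist, is then the one remaining orbit. We arrive at our main result,
\begin{equation}
\Wm(Q)=
\begin{cases}
kQ, & k-1/k\le Q\le k,\\[6pt]
\left[\dfrac{K\,(c+d)}{\pi s}\right]^2, & k-1<Q<k-1/k,
\end{cases}
\label{main}
\end{equation}
where $(\psi,m)$ is the unique solution of $F=\pi k$, $G=\pi(k-Q)$. The
minimizing cycle is Eq.~(\ref{circle}) with $j=k$ in the first case and
Eq.~(\ref{orbit}) in the second. It is unique up to constant phases, the sign
of $z$ and a shift of $\tau$.

For $Q\le1$, Eq.~(\ref{main}) amounts to one quantum $\hbar\omega$ per pumped
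electron. At larger charge it departs from both earlier bounds. At $Q=3/2$ it
gives $\Wm=3$, compared with $W_0=5/2$ and the Joule value $9/4$. On the
elliptic arc, $k=2$ and $\psi=\pi/2$ give $K=3\pi/2$, so that
$m\simeq1-16e^{-3\pi}$. Then $Q=3/2-E/\pi\simeq1.18$ and
$\Wm=9m/4\simeq2.25$, compared with $W_0\simeq1.54$ and $Q^2\simeq1.39$.

The gap grows with the charge. From Eq.~(\ref{vQ}),
$v-Q=(s/\pi)[E-m_1K(1-c)/(1+d)]$. Let $k\to\infty$ at fixed fractional part
$0<\delta<1$. Since $G=\pi(1-\delta)$, the angle $\psi$ stays away from zero.
Then $(1+cd)/s$ is bounded, because $1+cd\le s^2$ for $c\le0$. Hence $F=\pi k$
forces $m\to1$ and $G\to\psi+\sin\psi$. Writing $\epsilon$ for the limit of
$\pi-\psi$, we obtain
\begin{equation}
\Wm(Q)=Q^2+\frac{2Q}{\pi}\sin\epsilon+o(Q),\qquad
\epsilon-\sin\epsilon=\pi\delta .
\label{large}
\end{equation}
If the symmetry may be broken, the least excess over the Joule heat is only
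$W_0-Q^2=\delta(1-\delta)\le1/4$.

We now return to arbitrary $N_L$ and $N_R$. Fix an integer
$q\ge\min(N_L,N_R)$, so that
$\nu=\lfloor q/N_L\rfloor+\lfloor q/N_R\rfloor\ge1$. We will show that, as
$\delta\to0^+$,
\begin{equation}
\Wm(q+\delta)-\Wm(q)=\frac{\nu}{\pi}\,(6\pi\delta)^{1/3}\,[1+o(1)] .
\label{cusp}
\end{equation}
The marginal cost of raising the charge above a quantized value is therefore
infinite. The geometric reason is the rigidity of a curve along which a
magnetic field vanishes, familiar from Montgomery's abnormal
minimizer~\cite{montgomery}. For one channel that curve is the equator. Since
$\Wm(q)=W_0(q)$ and $W_0(q+\delta)-W_0(q)=O(\delta)$, it is enough to prove
Eq.~(\ref{cusp}) for the minimum of $\eta$.

For the upper bound, start from the diagonal cycle of charge $q$. Replace the
pair $e^{in_L\tau}$, $e^{-in_R\tau}$ by the block (\ref{param}), with
$\gamma=(n_L-n_R)\tau/2$, $w=\sqrt{1-z^2}\,e^{i\theta}$ and, for
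$|\tau|\le\pi$,
\begin{equation}
z=\epsilon\,\varphi(\tau)\sech(\nu\tau/\epsilon),\qquad
\theta'=\nu/2-g+\av g,\qquad g=\nu\sech^2(\nu\tau/\epsilon).
\end{equation}
Here $\varphi$ is a smooth cutoff, equal to one near $0$ and to zero near
$\pm\pi$. The block is periodic and symmetric. It raises the charge by
$\delta=-\av{z^2\theta'}=\epsilon^3/6\pi+O(\epsilon^4)$, and the heat by
$\av{z'^2+g^2}+O(\epsilon^2)=\nu\epsilon/\pi+O(\epsilon^2)$. Every small
$\delta$ is reached by continuity. This proves the upper bound, and shows that
$\eta\to0$ for minimizers as $\delta\to0^+$.

For the lower bound, take a minimizer and fix a small $\kappa>0$. Write
$\|f\|^2=\av{|f|^2}$, and let $C$ and $O(\cdot)$ involve constants that depend
only on $\kappa$, $q$ and $N_\alpha$. Choose $j_0$ so that both weights in
Eq.~(\ref{eta}) are at least $(1-\kappa)j^2$ for $|j|>j_0$. Let $h_\alpha$ be
the part of $r_\alpha$ with harmonics $|j|>j_0$, and now set
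\begin{equation}
z=|t|,\qquad g=\tfrac12\big(|h_L'|+|h_R'|\big).
\end{equation}
Because $S=S^T$, the harmonics of $t$ carry the sum of the two weights. For
$\nu\ge1$ this sum is at least $(1+j^2)/C$ for every $j$. Therefore $\sup z$,
$\|t'\|$ and $\|h_\alpha'\|$ are all $O(\sqrt\eta)$. Using $|z'|\le|t'|$, we
also have
\begin{equation}
(1-\kappa)\big(\|g\|^2+\|z'\|^2\big)\le\eta+j_0^2\|z\|^2 .
\label{budget}
\end{equation}
Likewise, Eq.~(\ref{eta}) gives
$r_L=e^{in_L\tau}(a_0+a_1e^{i\tau})+h_L+\rho$, with constant matrices
$a_0,a_1$, where $h_L$, $\rho$ and $\rho'$ are uniformly $O(\sqrt\eta)$.
Unitarity gives $r_Lr_L^\dagger=1-tt^\dagger=1+O(\eta)$. Thus
$r_L^{-1}=r_L^\dagger+O(\eta)$, and the first Fourier coefficient of
$r_Lr_L^\dagger$ shows that $a_1a_0^\dagger=O(\sqrt\eta)$. It follows that
\begin{equation}
A\equiv-ir_L'r_L^{-1}=n_L+a_1a_1^\dagger-ih_L'r_L^{-1}+O(\sqrt\eta),
\label{A}
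\end{equation}
with a uniform error. In terms of $A$, the charge is exactly
\begin{equation}
Q=\re\av{\Tr A}-\re\av{\Tr A\,tt^\dagger}+\im\av{\Tr t't^\dagger}.
\end{equation}
The first term is the winding number of $\det r_L$, and the other two are
$O(\eta)$. For small $\delta$ the first term must therefore equal $q$.
Inserting Eq.~(\ref{A}) and using $a_1a_1^\dagger\ge0$, we get
\begin{equation}
\delta\le-(n_L-C\sqrt\eta)\|z\|^2+(1+C\eta)\av{|h_L'|z^2}
+\im\av{\Tr t't^\dagger}.
\end{equation}
The same argument applies to the complex conjugate of the rows of lead $R$,
whose blocks are $\bar r_R$ and $t^\dagger$. It gives this inequality with $R$
in place of $L$ and with the opposite sign of the last term. The average of the
two is
\begin{equation}
\delta\le-(\nu/2-C\sqrt\eta)\|z\|^2+(1+C\eta)\av{gz^2}.
\label{scalar}
\end{equation}

We estimate the last term with the sharp inequality
$\int f^4\le3^{-1/2}(\int f^2)^{3/2}(\int f'^2)^{1/2}$ on the real
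line~\cite{nagy}. Apply it to $f=z-\min z$ over one period beginning at the
minimum, extended by zero. Since $\min z\le\|z\|$,
\begin{equation}
\av{z^4}^{1/2}\le(1+\kappa)\,(2\pi/\sqrt3)^{1/2}\,\|z\|^{3/2}\|z'\|^{1/2}
+C\|z\|^2 .
\end{equation}
Put $\Gamma=(2\pi/\sqrt3)^{1/2}\|g\|\,\|z'\|^{1/2}=O(\eta^{3/4})$. For small
$\eta$, Eq.~(\ref{scalar}) and the Schwarz inequality give
\begin{equation}
\delta\le-(1-\kappa)\frac\nu2\|z\|^2+(1+2\kappa)\,\Gamma\|z\|^{3/2}
\le\frac{(1+2\kappa)^4}{(1-\kappa)^3}\,\frac{27\,\Gamma^4}{32\,\nu^3},
\end{equation}
where the second step maximizes over $\|z\|$. As $\delta>0$, the first step
also shows that $\|z\|^2=O(\eta^3)$, so the last term of Eq.~(\ref{budget}) is
negligible. The inequality of arithmetic and geometric means gives
$\Gamma^4\le(16\pi^2/81)(\|g\|^2+\|z'\|^2)^3$. Combining these estimates,
\begin{equation}
\delta\le\frac{(1+2\kappa)^4}{(1-\kappa)^6}\,\frac{\pi^2\eta^3}{6\nu^3}\,
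[1+o(1)] .
\end{equation}
Letting first $\delta\to0$ and then $\kappa\to0$ completes the proof of
Eq.~(\ref{cusp}).

Let us now apply these results to one-dimensional barriers at fixed positions,
$U(\xi)=k_F\sum_iX_i(\tau)\,\delta(\xi-\xi_i)$, in units where the kinetic
energy is $-d^2/d\xi^2$. Let $M$ be the transfer matrix of
$(\Psi,k_F^{-1}d\Psi/d\xi)$ across the structure. Matching plane waves at the
outer barriers gives $2/t=M_{11}+M_{22}+i(M_{21}-M_{12})$ and
$2r_L/t=M_{22}-M_{11}-i(M_{12}+M_{21})$. In the variables of
Eq.~(\ref{param}),
\begin{equation}
M=\frac1z\begin{pmatrix}-y-\sin\gamma&x+\cos\gamma\\
x-\cos\gamma&y-\sin\gamma\end{pmatrix}.
\label{M}
\end{equation}

For a double barrier of width $2a$, the element
$M_{12}=\sin2k_Fa\equiv\sigma$ does not depend on the barrier heights. Hence
$\cos\gamma=\sigma z-x$, and the phase $\gamma$ cannot be controlled
separately from ${\bf n}$. In particular,
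$\gamma'^2+z'^2\ge(\sigma z'-x')^2+z'^2\ge x'^2/(1+\sigma^2)$. Wirtinger's
inequality gives $|Q|=2|\av{(x-\av x)y'}|\le2\|x'\|\,\|y'\|$, and so
\begin{equation}
W\ge\frac{2+\sigma^2}{1+\sigma^2}\,\|x'\|^2+\|y'\|^2
\ge\sqrt{\frac{2+\sigma^2}{1+\sigma^2}}\;|Q|\ge\sqrt{\tfrac32}\;|Q| .
\label{double}
\end{equation}
For $0<Q\le1$, a double barrier thus produces at least $22\%$ more heat than
necessary, for every amplitude and waveform.

This does not conflict with the numerical result of Ref.~\onlinecite{wang},
where the heat is compared with the Joule heat of the \emph{instantaneous}
current. Summed over both leads, that quantity is
$W_J=\av{\gamma'^2+(\im\bar ww')^2}$. The difference $W-W_J$ does not involve
$\gamma$. A rapid oscillation of $\gamma$ therefore drives $W_J/W$ to one,
while it increases the heat and pumps nothing. A ratio near one does not by
itself imply that the heat is low.

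Finally, a third barrier removes the restriction on $\gamma$. For three
barriers with spacing $\pi/2k_F$, multiplication of the transfer matrices gives
$M_{11}=X_1X_2-1$, $M_{12}=X_2$ and $M_{22}=X_2X_3-1$. When $X_2\ne0$, the
remaining element is fixed by $\det M=1$. Comparison with Eq.~(\ref{M}) shows
that any curve in the hemisphere $z>0$ is realized, with $\gamma=0$, by
\begin{equation}
X_1=\frac{z-y}{1+x},\qquad X_2=\frac{1+x}{z},\qquad X_3=\frac{z+y}{1+x}.
\label{triple}
\end{equation}
For noninteger $Q$ the minimizer lies in this hemisphere. The triple barrier
therefore attains Eq.~(\ref{main}) exactly, with smooth and bounded $X_i$. For
$0<Q<1$ the waveforms are elementary,
\begin{equation}
X_2=\frac{1+\sqrt Q\cos\tau}{\sqrt{1-Q}},\qquad
X_{1,3}=\frac{\sqrt{1-Q}\mp\sqrt Q\sin\tau}{1+\sqrt Q\cos\tau}.
\end{equation}
For $Q>1/2$ the outer barriers become wells during part of the cycle. At
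integer $Q$ the minimizer has $z\equiv0$, which no finite barriers can produce.
It is approached by Eq.~(\ref{triple}) as $Q$ tends to the integer from below.

In conclusion, we have found the exact minimum heat of a single-channel
adiabatic pump in zero magnetic field at every pumped charge, together with all
cycles that attain it. At large noninteger charge it exceeds the Joule heat by
a term linear in $Q$, whereas a bounded excess suffices once time reversal
symmetry is broken. For any number of channels, we have determined when the
symmetry costs heat and derived the cube root law above the quantized values.
The single-channel minimum is reached by a triple barrier at every noninteger
charge, and is missed by a finite factor by the double barrier for
$0<Q\le1$. We have not obtained the full function $\Wm(Q)$ for several
channels, nor its corrections beyond the adiabatic regime.

\begin{thebibliography}{99}
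\bibitem{foot2}
Both sides of the formula for $\partial_m\Lambda$ vanish at $\psi=0$. Their
$\psi$ derivatives differ by $s^2(B+m_1D-E)/2d^3$, which is zero.
\end{thebibliography}

\end{document}
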